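\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
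\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\title{The Josephson-Anderson Relation for Arbitrary Inviscid Limits,\\
the Pressure at a No-Slip Wall,\\ and Concentration of Energy on the Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Josephson-Anderson relation expresses the drag on a body through the transfer of energy from the potential flow to the rotational wake. Quan and Eyink derived it in the zero-viscosity limit for strong Navier-Stokes solutions, assuming strong convergence of velocity and pressure and bounds on both near the wall. We remove these hypotheses. For any sequence of Leray-Hopf solutions with bounded initial rotational energy, the drag converges along a subsequence to an $L^{3/2}$ function of time, and the relation holds at almost every instant, with one more term given by the Reynolds defect measure. The main step is an estimate, uniform in viscosity, for the skin friction and for the harmonic pressure that it induces. This gives a Calder\'on-Zygmund bound for the pressure in $L^q$, $1<q\le 3/2$, up to a no-slip wall. We then show that the defect term cannot be dropped even if velocity and pressure converge strongly away from the wall. We construct unforced flows past a sphere with such convergence, for which drag, skin friction and dissipation tend to zero while the limiting Euler solution has a non-zero Josephson-Anderson transfer. The difference is carried by kinetic energy concentrated on a circle on the sphere.
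\end{abstract}

\section{Introduction}

\subsection{Josephson-Anderson Relation and the Inviscid Limit}

Let $B\subset\R^3$ be a compact connected body with $C^\infty$ boundary and connected complement $\Omega$. We write $\bn$ for the unit normal pointing into $\Omega$, $d$ for the distance to $B$, and $\Omega_h=\{\bx\in\Omega: d(\bx)<h\}$. A fluid of unit density flows past $B$ according to
\begin{equation}\label{NS}
\partial_t\bu^\nu+\nabla\cdot(\bu^\nu\otimes\bu^\nu)+\nabla p^\nu=\nu\Delta\bu^\nu,\qquad
\nabla\cdot\bu^\nu=0,\qquad \bu^\nu|_{\partial B}=0,
\end{equation}
with constant velocity $\bV$ at infinity. The potential flow $\bu_\phi$ with the same velocity at infinity, whose pressure is $p_\phi=\frac12(|\bV|^2-|\bu_\phi|^2)$, exerts no force on $B$. This is d'Alembert's paradox. The force is therefore due to the rotational fields
\[
\bu^\nu_\omega=\bu^\nu-\bu_\phi,\qquad p^\nu_\omega=p^\nu-p_\phi,\qquad
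\bT^\nu=\bu^\nu\otimes\bu^\nu-\bu_\phi\otimes\bu_\phi ,
\]
and equals $\bF^\nu=\int_{\partial B}(\btau^\nu_w-p^\nu_\omega\bn)\,dA$, where $\btau_w^\nu=\nu\partial_n\bu^\nu$ is the skin friction. By analogy with superfluids, Eyink \cite{E21} wrote the power of the drag as a flux of vorticity across the streamlines of $\bu_\phi$; see \cite{Howe} for an earlier force formula of this type. After integration by parts this Josephson-Anderson relation reads
\begin{equation}\label{JAnu}
D^\nu:=\bF^\nu\cdot\bV=-\int_\Omega\nabla\bu_\phi:\bu_\omega^\nu\otimes\bu_\omega^\nu\,dV+\int_{\partial B}\bu_\phi\cdot\btau_w^\nu\,dA .
\end{equation}
We determine what becomes of \eqref{JAnu}, and of the local balance of the interaction energy $\bu_\phi\cdot\bu_\omega^\nu$, when $\nu\to0$ and nothing is assumed beyond a bound on the initial energy.

\subsection{Prior Work}

The limit was first studied by Quan and Eyink \cite{QE}, building on their paper \cite{QEmom}. Theorem 1 of \cite{QE} has the following hypotheses.
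\begin{itemize}
\item[(H1)] The solutions of \eqref{NS} are strong.
\item[(H2)] $\bu_\omega^\nu$ converges in $L^2(0,T;L^2_{\rm loc}(\Omega))$ and is bounded in $L^2(\Omega_\epsilon\times(0,T))$.
\item[(H3)] $p_\omega^\nu$ converges in $L^1(0,T;L^1_{\rm loc}(\Omega))$ and is bounded in $L^1(\Omega_\epsilon\times(0,T))$.
\end{itemize}
It states that the local balance of interaction energy then passes to the limit up to the wall, where its only source is the distribution $\bu_\phi\cdot\btau_w$, $\btau_w=\lim\btau_w^\nu$. If also
\begin{itemize}
\item[(H4)] $\bu_\omega^\nu$ converges in $L^2(\Omega\times(0,T))$,
\end{itemize}
then \eqref{JAnu} passes to the limit in $\mathcal D'(0,T)$. The later version in \cite{QEws} includes the initial time and retains hypotheses of all four kinds.

Uniform bounds on the pressure are also assumed in the work on Onsager's conjecture with walls \cite{BTW,DN}. On the torus they follow from bounds on the velocity by the Calder\'on-Zygmund inequality. With a no-slip wall the analogous estimate fails for the linear Stokes system \cite{KS}. Barker, Lopes Filho and Nussenzveig Lopes \cite{BLL} recently observed that little is known about $p^\nu$ as $\nu\to0$, and they avoid it by means of a local Leray projection.

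The closest unconditional result is due to Vasseur and Yang \cite{VY1,VY2}. In bounded domains they control an average of $\btau_w^\nu$, over a space-time partition adapted to the solution, in weak $L^{3/2}$ by the dissipation in the layer of Kato \cite{Kato}. The exponent $3/2$ and the role of that layer go back to their work. To bound the pressure at positive viscosity we need an estimate without averaging in time.

\subsection{Results on Drag and Pressure}

Section \ref{prelim} recalls the definition of Leray-Hopf solutions and defines $\btau_w^\nu$, $\bF^\nu$ and $p_\omega^\nu$ for them. Our only hypothesis is
\begin{equation}\label{data}
\|\bu_\omega^\nu(0)\|_{L^2(\Omega)}\le M .
\end{equation}
Throughout, $I$ denotes an arbitrary compact subinterval of $(0,T)$.

\begin{theorem}\label{thm1}
Let $\bu^\nu$, $\nu\to0$, be Leray-Hopf solutions on $[0,T]$ that satisfy \eqref{data}. Along a subsequence,
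\begin{gather*}
\bu_\omega^\nu\wstar\bu_\omega\ \text{ in }L^\infty(0,T;L^2(\Omega)),\qquad
(\bu_\omega^\nu-\bu_\omega)\otimes(\bu_\omega^\nu-\bu_\omega)\wstar \bR_t\,dt,\\
\btau_w^\nu\rightharpoonup\btau_w\ \text{ in }L^{3/2}(I;H^{-1/2}(\partial B)),\qquad
D^\nu\rightharpoonup D\ \text{ in }L^{3/2}(I),
\end{gather*}
and $\langle p^\nu_\omega,\varphi\rangle\to\langle p_\omega,\varphi\rangle$ for all $\varphi\in C_c^\infty(\bar\Omega\times(0,T))$. Here $(\bR_t)$ is a bounded family of positive semidefinite matrix-valued measures on $\bar\Omega$, $\btau_w\in L^{3/2}(0,T;H^{-1/2}(\partial B))$ and $D\in L^{3/2}(0,T)$. For almost every $t$,
\begin{equation}\label{JA}
D(t)=-\int_\Omega\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega\,dV-\int_{\bar\Omega}\nabla\bu_\phi:d\bR_t+\langle\btau_w(t),\bu_\phi\rangle .
\end{equation}
With $\bu=\bu_\phi+\bu_\omega$, the interaction energy satisfies, for all $\varphi\in C_c^\infty(\bar\Omega\times(0,T))$,
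\begin{multline}\label{local}
-\int_0^T\!\!\int_\Omega(\bu_\omega\cdot\bu_\phi)(\partial_t\varphi+\bu\cdot\nabla\varphi)\,dV dt-\langle p_\omega,\bu_\phi\cdot\nabla\varphi\rangle\\
=-\langle\btau_w,\varphi\bu_\phi\rangle+\int_0^T\!\!\int_\Omega\varphi\,\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega\,dVdt+\int_0^T\!\!\int_{\bar\Omega}\nabla(\varphi\bu_\phi):d\bR_t\,dt .
\end{multline}
\end{theorem}

\begin{remark}
$\bR$ is a defect measure in the sense of DiPerna and Majda \cite{DM}. Under (H2) it is carried by $\partial B$. It vanishes if $\bu^\nu$ converges in $L^2$ on compact subsets of $\bar\Omega\times(0,T)$. In that case \eqref{JA} and \eqref{local} are the identities of \cite[Theorem 1]{QE}, now without (H1), (H3) or convergence at infinity, and \eqref{JA} holds pointwise in time. The further flux $(\frac12|\bu_\phi|^2+p_\phi)\bu_\omega$ in \cite{QE} is a constant multiple of $\bu_\omega$ and contributes nothing.
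\end{remark}

The integrability in time comes from our second result. Let $\cP[\bT^\nu]$ be the pressure that the Neumann problem of ideal flow assigns to the stress $\bT^\nu$; see \eqref{PH}. For a fixed $c>0$ let
\[
Q_c^\nu=\nu\int_0^T\!\!\int_{\Omega_{c\nu}}|\nabla\bu^\nu|^2\,dVdt
\]
be the dissipation in Kato's layer. It is bounded uniformly in $\nu$ by Lemma \ref{energy}.

\begin{theorem}\label{thm2}
There are $C,\nu_0>0$ depending only on $B,\bV,M,T,c$, and $C_I$ depending also on $I$, such that every Leray-Hopf solution with \eqref{data} and $\nu\le\nu_0$ satisfies
\begin{equation}\label{tauest}
\|\btau_w^\nu\|_{L^{3/2}(I;H^{-1/2}(\partial B))}\le C\,(Q_c^\nu)^{1/2}+C_I\,\nu^{1/4}.
\end{equation}
The force $\bF^\nu$ is bounded in $L^{3/2}(I)$ uniformly in $\nu$. If $K\subset\bar\Omega$ is compact and $K'$ is a bounded neighborhood of $K$ in $\bar\Omega$, then
\begin{align}
\|p_\omega^\nu-\cP[\bT^\nu]\|_{L^{3/2}(I;L^2(K))}&\le C'\big((Q_c^\nu)^{1/2}+\nu^{1/4}\big),\label{pest}\\
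\|p^\nu\|_{L^q(K\times I)}&\le C'\big(1+\|\bu^\nu\|^2_{L^{2q}(K'\times I)}\big),\qquad 1<q\le\tfrac32,\label{CZ}
\end{align}
where $C'$ may depend also on $I,K,K',q$, but not on $\nu$ or on the solution.
\end{theorem}

\begin{remark}
The balance of rotational energy in \cite[Theorem 4]{QE} assumes $L^3$ bounds on the velocity and $L^{3/2}$ bounds on the pressure. By \eqref{CZ}, the former imply the latter on every $I$, both in the interior and at the wall. Under Kato's condition $Q_c^\nu\to0$, the skin friction and the difference in \eqref{pest} tend to zero in norm.
\end{remark}

\subsection{Results on Concentration of Energy at the Wall}

One would like to delete $\bR$ from Theorem \ref{thm1}, at least when the limit is a weak Euler solution obtained by strong convergence in the interior. This is not possible. In cylindrical coordinates $(r,\theta,z)$, let $B$ be the ball of radius $\sqrt2$ centered at $-\be_z$. Its boundary contains the circle $\cC=\{r=1,\ z=0\}$, whose arc-length measure we denote by $\delta_\cC$.

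\begin{theorem}\label{thm3}
For this ball let $\bV=V\be_z\ne0$, and let $\gamma,T>0$. There are a sequence $\nu\to0$ and smooth divergence-free initial data, vanishing near $B$ and satisfying \eqref{data}, such that any Leray-Hopf solutions with these data have the following properties.
\begin{itemize}
\item[(i)] There are time-independent $\bu_\omega\in L^2(\Omega)$ and $\bar p\in L^1_{\rm loc}(\bar\Omega)$ such that $\bu_\omega^\nu\to\bu_\omega$ in $L^\infty(0,T;L^2(\Omega\setminus\Omega_\epsilon))$ for every $\epsilon>0$, and $p_\omega^\nu\to\bar p$ in $L^1(I;L^1_{\rm loc}(\Omega))$. Moreover $\bu_\omega^\nu$ is bounded in $L^\infty(0,T;L^2(\Omega))$ and $p_\omega^\nu$ is bounded in $L^1(\Omega_1\times I)$.
\item[(ii)] $\nu\int_0^T\!\int_\Omega|\nabla\bu^\nu|^2\to0$, $\ \btau_w^\nu\to0$ in $L^{3/2}(I;H^{-1/2}(\partial B))$, and $D^\nu\to0$ in $L^{3/2}(I)$.
\item[(iii)] $\bR_t=\gamma(\bI-\be_\theta\otimes\be_\theta)\delta_\cC$, and
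\[
-\int_\Omega\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega\,dV=\int_{\partial B}\nabla\bu_\phi:d\bR_t=\frac{3\pi}{2}\gamma V\ne0 .
\]
\end{itemize}
\end{theorem}

Near the sphere the flow is a steady chain of touching vortex rings of geometrically decreasing thickness. The chain transmits a radial force from the thickest ring to the thinnest, which shrinks onto $\cC$ and keeps a finite energy. The sphere and the chain sit in the stagnant core of a much larger ring, so that the no-slip condition creates no boundary layer at leading order.

\begin{remark}
These flows satisfy (H2) and (H3) on every $I$. If $\varphi$ is independent of $\bx$ near $B$, then $p_\omega$ may be replaced by $\bar p$ in \eqref{local}, and the last term there equals $\frac{3\pi}2\gamma V\int\varphi|_{\partial B}\,dt$. Thus the local balance stated in \cite[Theorem 1]{QE}, which lacks this term, fails for them. The proof in \cite{QE} uses $L^2$ convergence up to the wall, which does not follow from (H2). It does follow if the near-wall bound holds in some $L^q$ with $q>2$, and the relation obtained there under (H4) is unaffected. We do not prove that our solutions satisfy (H1). Theorem \ref{thm3} applies to the strong solutions whenever they exist, as is assumed in \cite{QE}.
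\end{remark}

\begin{remark}
Two questions are left open. Our initial data already concentrate, and we do not know whether $\bR\neq0$ can occur for data that converge strongly in $L^2$. Nor do we know whether $\btau_w$ always vanishes. A positive answer to the latter would settle the classical inviscid limit problem for potential initial data.
\end{remark}

\section{Preliminaries}\label{prelim}

For $\be\in\R^3$ let $\bu_\phi^{\be}$ be the potential flow with velocity $\be$ at infinity. It is smooth on $\bar\Omega$ and tangent to $\partial B$, and $\nabla^m(\bu_\phi^\be-\be)=O(|\bx|^{-3-m})$. Near $\partial B$ we use as coordinates the nearest boundary point $\pi(\bx)$ and $y=d(\bx)$, and we extend $\bn$ as $\nabla d$. Hardy's inequality along normals gives
\begin{equation}\label{hardy}
\|f/d\|_{L^2(\Omega_h)}\le C\|\nabla f\|_{L^2(\Omega_h)}\qquad\text{if }f|_{\partial B}=0,
\end{equation}
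uniformly for small $h$. We fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1)$.

\subsection{Leray-Hopf solutions}

Let $H$ be the space of divergence-free fields in $L^2(\Omega)$ with zero normal trace. It is orthogonal to all gradients in $L^2(\Omega)$. For $\bphi\in C_c^\infty(0,T;H^1(\Omega))$ put
\[
\cM^\nu(\bphi)=\int_0^T\!\!\int_\Omega\big[\bu_\omega^\nu\cdot\partial_t\bphi+\bT^\nu:\nabla\bphi-\nu\nabla\bu^\nu:\nabla\bphi\big]\,dVdt .
\]
A \emph{background} is a time-independent, Lipschitz, divergence-free field $\ba$ with $\ba|_{\partial B}=0$ and $\ba-\bV\in H^1(\Omega)$. We call $\bu^\nu$ a \emph{Leray-Hopf solution} if
\begin{itemize}
\item $\bu_\omega^\nu\in C_w([0,T];H)\cap L^2(0,T;H^1(\Omega))$ and $\bu^\nu|_{\partial B}=0$;
\item $\cM^\nu(\bphi)=0$ for all divergence-free $\bphi$ that vanish on $\partial B$;
\item for a background $\ba$ and all $t\in[0,T]$, the field $\bw=\bu^\nu-\ba$ satisfies
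\begin{equation}\label{EI}
\tfrac12\|\bw(t)\|_2^2+\nu\int_0^t\!\!\int_\Omega\nabla\bu^\nu:\nabla\bw\le\tfrac12\|\bw(0)\|_2^2-\int_0^t\!\!\int_\Omega(\bu^\nu\cdot\nabla\ba)\cdot\bw .
\end{equation}
\end{itemize}
These are the solutions given by the usual construction. Testing the equation with the difference of two backgrounds shows that \eqref{EI} holds for all backgrounds if it holds for one.

The following bound is the background method of \cite{DC} with Kato's corrector; compare \cite{VY2}.

\begin{lemma}\label{energy}
Under \eqref{data}, for all small $\nu$,
\[
\sup_{t\le T}\|\bu_\omega^\nu(t)\|_2^2+\nu\int_0^T\|\nabla\bu^\nu\|_2^2\,dt\le C,\qquad \|\bT^\nu\|_{L^{4/3}(0,T;L^2)}\le C\nu^{-3/4}.
\]
\end{lemma}

\begin{proof}
Let $h=\epsilon\nu$ and $\bk=\nabla\times(\chi(d/h)\,d\,\bu_\phi\times\bn)$. Then $\bk=\bu_\phi$ on $\partial B$, $\bk$ vanishes for $d\geq h$, and $|\bk|+h|\nabla\bk|\le C$. Use \eqref{EI} with $\ba=\bu_\phi-\bk$, for which $\nu\|\nabla\ba\|_2^2\le C/\epsilon$. Since $\bu_\phi\cdot\nabla\bu_\phi$ is a gradient, \eqref{hardy} gives
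\[
\Big|\int(\bu^\nu\cdot\nabla\ba)\cdot\bw\Big|=\Big|\int\big((\bw-\bk)\cdot\nabla\bu_\phi-\bu^\nu\cdot\nabla\bk\big)\cdot\bw\Big|
\le C(\|\bw\|_2^2+h)+Ch\|\nabla\bu^\nu\|_2\|\nabla\bw\|_2 .
\]
For a small fixed $\epsilon$ the viscous term absorbs the last term, up to $C\nu\|\nabla\ba\|_2^2$. Gronwall's inequality gives the first bound. The second follows from $\|\bT^\nu\|_2\le\|\bu_\omega^\nu\|_4^2+C\|\bu_\omega^\nu\|_2\le C(1+\|\nabla\bu^\nu\|_2^{3/2})$.
\end{proof}

\subsection{Skin friction, force and pressure}

For a smooth solution, integration by parts gives
\begin{equation}\label{green}
\int_0^T\!\!\int_{\partial B}(\btau_w^\nu-p_\omega^\nu\bn)\cdot\bphi\,dA\,dt=\cM^\nu(\bphi)+\langle p_\omega^\nu,\nabla\cdot\bphi\rangle .
\end{equation}
For a Leray-Hopf solution we use this identity to make the following definitions.

Tangential fields in $H^{1/2}(\partial B)$ have a bounded linear extension to divergence-free fields in $H^1(\Omega)$ \cite[Ch.~III]{Galdi}. We write $H^{-1/2}(\partial B)$ for the dual of this space of tangential fields. For tangential $\bg\in C_c^\infty(0,T;H^{1/2})$ put $\langle\btau_w^\nu,\bg\rangle=\cM^\nu(\bphi)$, where $\bphi$ is a divergence-free extension of $\bg$. Then $\btau_w^\nu$ is a distribution in time with values in $H^{-1/2}$. Similarly, for $\zeta\in C_c^\infty(0,T)$ put $\langle\bF^\nu\cdot\be,\zeta\rangle=\cM^\nu(\zeta\bphi)$, where $\bphi\in H^1(\Omega)$ is divergence-free with trace $\be$. Neither definition depends on the extension.

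For $f\in C_c^\infty(\bar\Omega\times(0,T))$ let $\Theta_f$ solve $\Delta\Theta_f=f$ with $\partial_n\Theta_f=0$ on $\partial B$ and $\Theta_f\to0$ at infinity. Put $\langle p_\omega^\nu,f\rangle=\langle\btau_w^\nu,\nabla\Theta_f\rangle-\cM^\nu(\nabla\Theta_f)$. Applying the definition of $\btau_w^\nu$ to $\bphi-\nabla\Theta_{\nabla\cdot\bphi}$ shows that \eqref{green} holds for every $\bphi\in C_c^\infty(\bar\Omega\times(0,T))$ tangent to $\partial B$. In particular $p^\nu=p_\phi+p_\omega^\nu$ is a pressure for \eqref{NS}.

The extension of $\bu^\nu$ by zero is divergence-free and belongs to $H^1_{\rm loc}(\R^3)$, so $\partial_i\bu^\nu\in H$ for almost every $t$. Hence, for gradients $\nabla\vartheta\in C_c^\infty(0,T;H^1)$,
\begin{equation}\label{grad}
\cM^\nu(\nabla\vartheta)=\int_0^T\!\!\int_\Omega\bT^\nu:\nabla^2\vartheta\,dVdt .
\end{equation}
This gives the familiar splitting into an inertial and a harmonic pressure:
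\begin{equation}\label{PH}
p_\omega^\nu=\cP[\bT^\nu]+\cH[\btau_w^\nu],\qquad
\langle\cP[\bS],f\rangle=-\langle\bS,\nabla^2\Theta_f\rangle,\qquad
\langle\cH[\btau],f\rangle=\langle\btau,\nabla\Theta_f\rangle .
\end{equation}
Let $K,K'$ be as in Theorem \ref{thm2} and $1<q<\infty$. At a fixed time and for $f$ supported in $K$, elliptic regularity for the Neumann problem bounds $\nabla\Theta_f$ in $H^1(\Omega)$ by $C\|f\|_2$. It also bounds $\nabla^2\Theta_f$ in $L^{q'}(K')$ and in $(L^2\cap L^\infty)(\Omega\setminus K')$ by $C\|f\|_{q'}$. By duality,
\begin{equation}\label{ell}
\|\cH[\btau]\|_{L^2(K)}\le C\|\btau\|_{H^{-1/2}},\qquad
\|\cP[\bS]\|_{L^q(K)}\le C\big(\|\bS\|_{L^q(K')}+\|\bS\|_{(L^1+L^2)(\Omega)}\big).
\end{equation}

Finally, in the definition of $\bF^\nu\cdot\be$ take for $\bphi$ the sum of the gradient $\be-\bu_\phi^\be$ and a divergence-free extension of $\bu_\phi^\be|_{\partial B}$. By \eqref{grad},
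\begin{equation}\label{force}
\bF^\nu\cdot\be=-\int_\Omega\bT^\nu:\nabla\bu_\phi^\be\,dV+\langle\btau_w^\nu,\bu_\phi^\be\rangle\qquad\text{in }\mathcal D'(0,T).
\end{equation}
For $\be=\bV$ the part of the integrand linear in $\bu_\omega^\nu$ is $\bu_\omega^\nu\cdot\nabla|\bu_\phi|^2$, whose integral is zero. So \eqref{JAnu} holds for Leray-Hopf solutions.

\subsection{Tools for steady flows}

Let $\Delta^*=\partial_r^2-r^{-1}\partial_r+\partial_z^2$. The axisymmetric fields
\begin{equation}\label{axi}
\bU=r^{-1}\big(-\partial_z\psi\,\be_r+\partial_r\psi\,\be_z+\Gamma(\psi)\be_\theta\big),\qquad P=\cB(\psi)-\tfrac12|\bU|^2
\end{equation}
satisfy $\nabla\cdot\bU=0$ and $\bU\times(\nabla\times\bU)=r^{-2}(\Delta^*\psi+\Gamma\Gamma')\nabla\psi$. They therefore solve the steady Euler equations wherever
\begin{equation}\label{GS}
\Delta^*\psi=r^2\cB'(\psi)-\Gamma\Gamma'(\psi).
\end{equation}
We shall use two known theorems.
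\begin{itemize}
\item[(CL)] (Carlen and Loss \cite{CL}.) On $\R^2$ the quotient $\|\nabla v\|_2\|v\|_1/\|v\|_2^2$ has a positive minimum. Up to translations, dilations and constant factors, its only minimizer is $(J_0(k_1|y|)-J_0(k_1))\one_{|y|<1}$, where $k_1$ is the first positive zero of the Bessel function $J_1$. This function is positive in the open unit disc.
\item[(S)] (Shahgholian \cite{Sh}.) Let $v\in W^{2,q}_{\rm loc}$, $q>N$, solve $\Delta v=f(x,v)$ in an open subset of $\R^N$. Suppose that $f$ is bounded and uniformly Lipschitz in $x$, and that $f(x,s)+Cs$ is nondecreasing in $s$ for some $C$. Then $v\in C^{1,1}_{\rm loc}$.
\end{itemize}
We also need the standard barrier argument for obstacle problems.

\begin{lemma}\label{barrier}
On a ball $B_\rho\subset\R^N$, $N\le5$, let $\frac12\le a\le2$ and $\rho|\nabla a|\le1$. If $v\in H^1(B_\rho)$ satisfies $\nabla\cdot(a\nabla v)\ge\beta\one_{v>0}$ and $0\le v\le\beta\rho^2/100$ for some $\beta>0$, then $v=0$ on $B_{\rho/2}$.
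\end{lemma}

\begin{proof}
Let $x_0\in B_{\rho/2}$ and $b=\beta|x-x_0|^2/25$. Then $\nabla\cdot(a\nabla b)\le\beta$ in $B_{\rho/2}(x_0)$, and $v\le b$ on the boundary of this ball. Testing with $(v-b)_+$ gives $v\le b$ in the ball. Since $x_0$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}

\subsection{Proof of Theorem \ref{thm1}}

We use Theorem \ref{thm2}, which is proved independently in the next subsection. By Lemma \ref{energy} we may assume that $\bu_\omega^\nu\wstar\bu_\omega$ in $L^\infty(0,T;H)$. We may also assume that $(\bu_\omega^\nu-\bu_\omega)\otimes(\bu_\omega^\nu-\bu_\omega)$ converges weakly-$*$ in the dual of $L^1(0,T;C_0(\bar\Omega))$, and this defines $\bR_t$. With $\bT=\bu\otimes\bu-\bu_\phi\otimes\bu_\phi$ we obtain
\begin{equation}\label{Tlim}
\langle\bT^\nu,\bS\rangle\to\langle\bT+\bR,\bS\rangle\qquad\text{for all }\bS\in L^1(0,T;C_0(\bar\Omega)\cap L^2(\Omega)).
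\end{equation}
By \eqref{tauest} and a diagonal argument, $\btau_w^\nu\rightharpoonup\btau_w$ on every $I$. The bound on the limit does not depend on $I$, so $\btau_w\in L^{3/2}(0,T;H^{-1/2})$.

Both $\nabla\bu_\phi$ and $\nabla^2\Theta_f$ belong to $C_0\cap L^2$. Hence \eqref{force} and \eqref{Tlim} give the convergence of $D^\nu$ and the relation \eqref{JA}. Likewise \eqref{PH} gives the convergence of $p_\omega^\nu$ to $p_\omega=\cP[\bT+\bR]+\cH[\btau_w]$.

Now apply \eqref{green} to the tangent field $\varphi\bu_\phi$. The viscous term in $\cM^\nu$ is $O(\nu^{1/2})$ by Lemma \ref{energy}, so in the limit
\[
\langle\btau_w,\varphi\bu_\phi\rangle=\int_0^T\!\!\int_\Omega(\bu_\omega\cdot\bu_\phi)\,\partial_t\varphi+\langle\bT+\bR,\nabla(\varphi\bu_\phi)\rangle+\langle p_\omega,\bu_\phi\cdot\nabla\varphi\rangle .
\]
Since $\nabla\bu_\phi$ is symmetric,
\[
\bT:\nabla(\varphi\bu_\phi)=\varphi\,\nabla\bu_\phi:\bu_\omega\otimes\bu_\omega+(\bu_\omega\cdot\bu_\phi)\,\bu\cdot\nabla\varphi+\bu_\omega\cdot\nabla(\varphi|\bu_\phi|^2).
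\]
The last term has zero integral, and \eqref{local} follows. \qed

\subsection{Proof of Theorem \ref{thm2}}

We argue by duality. A test field on the wall that is only $L^3$ in time cannot be extended by Kato's corrector, because $\cM^\nu$ differentiates it in time. We extend it by a damped backward heat equation in the normal variable. The damping is chosen so that the part of amplitude $2^j$ and tangential frequency $\mu$ penetrates to a depth of order $\nu/(2^j\mu)$.

Let $\Lambda=(1-\Delta_{\partial B})^{1/2}$ act on Cartesian components, and write $|f|_s=\|\Lambda^sf\|_{L^2(\partial B)}$ for the $H^s$ norm. Put $h=c\nu$ and $h_j=2^{-j}h$.

\medskip\noindent\emph{Step 1: the extension.}
Let $\bg$ be a smooth tangential field with compact support in $\partial B\times(0,T)$ and $\|\bg\|_{L^3H^{1/2}}\le1$. Set $\bb=\bg\times\bn$ and
\[
A_0=\{t\in(0,T):|\bb(t)|_{1/2}\le1\},\qquad A_j=\{t:2^{j-1}<|\bb(t)|_{1/2}\le2^j\}\quad(j\ge1).
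\]
Only finitely many of the fields $\bb_j=\bb\one_{A_j}$ are non-zero, and
\begin{equation}\label{levels}
|\bb_j(t)|_{1/2}\le2^j,\qquad\sum_j2^{3j}|A_j|\le C .
\end{equation}
For $y\ge0$ and $t\in\R$ define $\bW=\sum_j\bW_j$, where
\begin{equation}\label{Wdef}
\bW_j(y,t)=-\frac2{\sqrt\pi}\int_0^\infty e^{-y^2/4\sigma^2}\,e^{-\sigma^2\Lambda^2/h_j^2}\,\bb_j(t+\sigma^2/\nu)\,d\sigma .
\end{equation}
At time frequency $\xi$, and on the eigenspace of $\Lambda$ with eigenvalue $\mu\ge1$, this reads
\begin{equation}\label{What}
\widehat\bW_j=-\kappa^{-1}e^{-\kappa y}\,\widehat\bb_j,\qquad
\kappa=(\mu^2/h_j^2-i\xi/\nu)^{1/2},\qquad \operatorname{Re}\kappa\ge\mu/h_j .
\end{equation}
Consequently
\begin{equation}\label{Weq}
(\partial_t+\nu\partial_y^2)\bW_j=\nu h_j^{-2}\Lambda^2\bW_j,\qquad\partial_y\bW|_{y=0}=\bb .
\end{equation}
Let $\bPsi(\bx,t)=\chi(d/h)\,\bW(d,t)(\pi(\bx))$, which vanishes for $d\ge h$. In Steps 2--4 we prove
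\begin{gather}
\|(\partial_t+\nu\Delta)\bPsi\|_{L^2(\Omega\times\R)}\le C\nu^{1/2},\qquad\|\bPsi\|_{L^2(\Omega\times\R)}\le C\nu^{3/2},\label{E1}\\
\|d^2\nabla^2\bPsi\|_{L^\infty(\Omega\times\R)}\le C\nu,\label{E2}\\
\|\bW(0,\cdot)\|_{L^4(\R;H^{3/2})}\le C\nu .\label{E3}
\end{gather}

\medskip\noindent\emph{Step 2: proof of \eqref{E1}.}
Let $b_{j\mu}$ be the $L^2(\partial B\times\R)$ norm of the component of $\bb_j$ with eigenvalue $\mu$. By \eqref{What} and Plancherel's theorem, the corresponding components of $\partial_y\bW_j(y)$ and $(\mu/h_j)\bW_j(y)$ have norm at most $e^{-\mu y/h_j}b_{j\mu}$. We integrate in $y$, and write $\|\cdot\|$ for the $L^2$ norm in all variables. This gives
\[
\Big\|\sum_jh_j^{-2}\Lambda^2\bW_j\Big\|^2\le\sum_\mu\mu\sum_{i,j}\frac{b_{i\mu}b_{j\mu}}{h_i+h_j}
\le C\sum_jh_j^{-1}\|\bb_j\|_{L^2H^{1/2}}^2\le\frac Ch\sum_j2^{3j}|A_j|\le\frac Ch ,
\]
where the second inequality uses $(h_ih_j)^{1/2}/(h_i+h_j)\le2^{-|i-j|/2}$. In the same way
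\[
\|\partial_y\bW_j\|+h_j^{-1}\|\Lambda^2\bW_j\|\le Ch_j^{1/2}\|\bb_j\|_{L^2H^{1/2}}\le C2^{-j}h^{1/2},
\]
so that $\|\partial_y\bW\|\le Ch^{1/2}$ and $\|\bW\|\le\|\Lambda^2\bW\|\le Ch^{3/2}$. In the collar, $\Delta$ is the sum of $\partial_y^2+(\Delta d)\partial_y$ and a tangential operator of second order with smooth coefficients. By \eqref{Weq},
\[
\|(\partial_t+\nu\Delta)\bPsi\|\le C\nu\Big(\Big\|\sum_jh_j^{-2}\Lambda^2\bW_j\Big\|+h^{-1}\|\partial_y\bW\|+h^{-2}\|\Lambda^2\bW\|\Big)\le C\nu h^{-1/2}.
\]
This proves \eqref{E1}.

\medskip\noindent\emph{Step 3: proof of \eqref{E2}.}
Let $m,n\ge0$ be integers with $m+n=2$. We have
\[
|\partial_y^me^{-y^2/4\sigma^2}|\le C\sigma^{-m}e^{-y^2/8\sigma^2},\qquad
\sup_{\mu\ge1}\mu^{n+3/4}e^{-\sigma^2\mu^2/h_j^2}\le C(h_j/\sigma)^{n+3/4}e^{-\sigma^2/2h_j^2},
\]
and $y^2/16\sigma^2+\sigma^2/2h_j^2\ge y/3h_j$. From \eqref{levels} and \eqref{Wdef},
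\[
y^2|\partial_y^m\bW_j(y,t)|_{n+5/4}\le C2^jh_j^{n+3/4}y^2e^{-y/3h_j}\int_0^\infty\sigma^{-11/4}e^{-y^2/16\sigma^2}d\sigma
\le Ch^{n+1}\Big(\frac y{h_j}\Big)^{1/4}e^{-y/3h_j}.
\]
The sum of $(y/h_j)^{1/4}e^{-y/3h_j}$ over $j$ is bounded uniformly in $y$. Since $H^{n+5/4}(\partial B)\subset C^n(\partial B)$, we conclude that
\[
y^2|\nabla^2\bPsi|\le Cy^2\sum_{m+n=2}h^{-n}\|\partial_y^m\bW(y,t)\|_{C^n(\partial B)}\le Ch .
\]

\medskip\noindent\emph{Step 4: proof of \eqref{E3}.}
The map $\bb_j\mapsto\Lambda\bW_j(0,\cdot)$ is a Fourier multiplier in time, equal to $-\mu/\kappa$ on each eigenspace. It satisfies $|\mu/\kappa|+|\xi\partial_\xi(\mu/\kappa)|\le2h_j$. Mikhlin's theorem for functions with values in a Hilbert space \cite[Theorem 6.1.6]{BL} bounds its norm on $L^4(\R;H^{1/2})$ by $Ch_j$. Hence
\[
\|\bW_j(0,\cdot)\|_{L^4H^{3/2}}\le Ch_j2^j|A_j|^{1/4}\le Ch\,2^{-3j/4},
\]
and we sum over $j$.

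\medskip\noindent\emph{Step 5: testing the equation.}
Since $\bn\times\bb=\bg$, the trace of $\nabla\times\bPsi$ is $\bg+\nabla_{\partial B}\times\bW(0,t)$. Let $\vartheta(\cdot,t)$ be the decaying harmonic function with $\partial_n\vartheta=\bn\cdot(\nabla_{\partial B}\times\bW(0,t))$. Then $\bphi=\nabla\times\bPsi-\nabla\vartheta$ is divergence-free and tangent to the wall. Write its trace as $\bg+\bg'$. By \eqref{E3},
\begin{equation}\label{rem}
\|\nabla\vartheta\|_{L^4(\R;H^1(\Omega))}+\|\bg'\|_{L^4(\R;H^{1/2})}\le C\nu .
\end{equation}

Choose $\zeta\in C_c^\infty(0,T)$ with $0\le\zeta\le1$ and $\zeta=1$ on $I$, and an even mollifier $\varrho_\epsilon$ in time. For small $\epsilon$ the field $\btau_\epsilon=\varrho_\epsilon*(\zeta\btau_w^\nu)$ belongs to $C_c^\infty(0,T;H^{-1/2})$. In particular $N_\epsilon=\|\btau_\epsilon\|_{L^{3/2}H^{-1/2}}$ is finite. By the definition of $\btau_w^\nu$,
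\begin{equation}\label{dual}
\langle\btau_\epsilon,\bg+\bg'\rangle=\cM^\nu(\zeta\,\nabla\times\bPsi_\epsilon)-\cM^\nu(\zeta\nabla\vartheta_\epsilon),
\end{equation}
where $\bPsi_\epsilon=\varrho_\epsilon*\bPsi$ and $\vartheta_\epsilon=\varrho_\epsilon*\vartheta$. These are smooth up to the wall by \eqref{What}, and they obey the same bounds as $\bPsi$ and $\vartheta$.

By \eqref{grad}, \eqref{rem} and Lemma \ref{energy}, the last term in \eqref{dual} is at most $C\nu^{-3/4}\cdot\nu$ in absolute value. In the other term we integrate by parts, using $\bu^\nu|_{\partial B}=0$ and the steady Euler equation for $\bu_\phi$. With $\bomega^\nu=\nabla\times\bu^\nu$,
\begin{align*}
\cM^\nu(\zeta\,\nabla\times\bPsi_\epsilon)={}&\iint\zeta\,\bomega^\nu\cdot(\partial_t+\nu\Delta)\bPsi_\epsilon+\iint\zeta\,\bu^\nu\otimes\bu^\nu:\nabla(\nabla\times\bPsi_\epsilon)\\
&+\iint\zeta'\,\bomega^\nu\cdot\bPsi_\epsilon+\int_0^T\!\!\int_{\partial B}\zeta\,p_\phi\,\partial_n\vartheta_\epsilon ,
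\end{align*}
where the first three integrals are over $\Omega_h\times(0,T)$. The first is bounded by $C(Q_c^\nu)^{1/2}$, by \eqref{E1}. The second is bounded by $CQ_c^\nu$, by \eqref{E2} and \eqref{hardy}. The last two are bounded by $C_I\nu$, by \eqref{E1} and \eqref{rem}. Also $|\langle\btau_\epsilon,\bg'\rangle|\le C\nu N_\epsilon$. We take the supremum over $\bg$ and use $Q_c^\nu\le C$ to get
\[
N_\epsilon\le C(Q_c^\nu)^{1/2}+C_I\nu^{1/4}+C\nu N_\epsilon .
\]
For $\nu\le\nu_0$ the last term is absorbed. Letting $\epsilon\to0$ proves \eqref{tauest}.

The bound on $\bF^\nu$ now follows from \eqref{force}. The estimates \eqref{pest} and \eqref{CZ} follow from \eqref{PH} and \eqref{ell}, because $\bT^\nu$ is bounded in $L^\infty(0,T;L^1+L^2)$. \qed

\section{Proof of Theorem \ref{thm3}}

We first construct two kinds of steady Euler flows on $\R^3$. The velocity has to be Lipschitz, since this is what allows us to approximate the flows by Navier-Stokes solutions.

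\subsection{A vortex ring with a stagnant core}

\begin{proposition}\label{core}
For every $\bV\ne0$ there is a Lipschitz steady Euler flow $(\bU_*,P_*)$ on $\R^3$ with $\bU_*=0$ for $|\bx|<3$, such that $\bU_*-\bV$, $\nabla\bU_*$ and $P_*$ are $O(|\bx|^{-3})$ at infinity.
\end{proposition}

Rings whose vorticity is a sheet on the surface of the core were constructed in \cite{MS}. To obtain a continuous velocity we follow the variational approach of Fraenkel and Berger \cite{FB}, in the five-dimensional form of Ni \cite{Ni}, with a nonlinearity that leads to an obstacle problem.

\begin{proof}
On $\R^5=\R^4\times\R$ let $r$ be the length of the first component and $z$ the second. Consider $O(4)$-invariant functions $v\in L^{10/3}(\R^5)$ with $X(v)=\|\nabla v\|_2^2<\infty$. For $\psi=r^2(v-1)$ one has $\Delta^*\psi=r^2\Delta v$. Put
\[
G(s)=\min\{(4s-3)_+^2,1\},\qquad\mathcal G(v)=\int_{\R^5}r^{-2}G(\psi)\,dx,\qquad\mathcal J(v)=X(v)^2-A\,\mathcal G(v).
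\]
Fix $A$ so large that $\inf\mathcal J<0$. Since $r^{-2}G(\psi)\le\frac43(v-1)_+$, Sobolev's inequality gives $\mathcal G\le CX^{5/3}$. Thus $X$ is bounded along a minimizing sequence.

\medskip\noindent\emph{Step 1: a minimizer exists.}
Taking absolute values and Steiner symmetrizing in $z$ do not increase $\mathcal J$. So we may assume that each $v$ in the sequence is nonnegative and nonincreasing in $|z|$. A unit cube $Q$ at a large distance $L$ from the origin has at least $L/C$ disjoint copies, obtained by rotation or by translation towards $z=0$, on which the integral of $v^{10/3}$ is no smaller. Hence $\int_Qv^{10/3}\le C/L$. The functions $\tilde v=(v-\frac12)_+$ are bounded in $H^1(\R^5)$, and $(v-1)_+\le C\tilde v^{10/3}$. Summing over lattice cubes at distance at least $L$, we find
\[
\sum_Q\int_Q(v-1)_+\le C\sup_Q\|\tilde v\|_{L^{10/3}(Q)}^{4/3}\sum_Q\|\tilde v\|_{H^1(Q)}^2\le CL^{-2/5}.
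\]
The integrand of $\mathcal G$ is Lipschitz in $v$ with constant $8$. By Rellich's theorem, $\mathcal G$ therefore converges along a weakly convergent subsequence to its value at the limit $v$. This $v$ is a minimizer.

\medskip\noindent\emph{Step 2: its equation.}
Write $X=X(v)>0$ and $\lambda=A/4X$. Minimality and the Lipschitz bound give $|\int\nabla v\cdot\nabla\xi|\le8\lambda\|\xi\|_1$ for invariant test functions $\xi$, and hence for all $\xi$ by averaging. So $\Delta v$ is bounded, $v\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $v\to0$ at infinity. In particular $\{\psi\ge\frac34\}$ is compact and does not meet the axis $r=0$.

On the open set $\{\psi\ne1\}$ we have $-\Delta v=\lambda G'(\psi)$. Off the axis $r^{-2}$ is harmonic, so $w=r^{-2}(1-\psi)=r^{-2}+1-v$ satisfies $\Delta w=-\Delta v$. Thus $w$ is harmonic on the bounded set $\{w<0\}$, which is therefore empty. Since $\Delta w=0$ almost everywhere on $\{w=0\}$,
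\begin{equation}\label{obst}
\Delta w=-\Delta v=\lambda G'(\psi)\one_{\psi<1}=8\lambda(1-4r^2w)_+\one_{w>0}.
\end{equation}
By (S), $v\in C^{1,1}_{\rm loc}$. It is harmonic near the axis and outside a compact set, so $\nabla^mv=O(|x|^{-3-m})$.

\medskip\noindent\emph{Step 3: the set $\{\psi=1\}$ has interior points.}
Where $\frac34<\psi<1$ we have $G\le G'/8$ and $r^{-2}=(v-1)/\psi\le\frac43v$. Multiplying \eqref{obst} by $v$ and integrating gives
\[
\int_{\psi<1}r^{-2}G(\psi)\le\frac16\int_{\psi<1}G'(\psi)\,v=\frac X{6\lambda}=\frac{2X^2}{3A}.
\]
On the other hand $\mathcal J(v)<0$ means that $\mathcal G(v)>X^2/A$. Hence $\{\psi=1\}=\{w=0\}$ has positive measure. Let $x_0$ be a density point of this set. Every point of $B_\rho(x_0)$ lies within $o(\rho)$ of a zero of $w\ge0$, where also $\nabla w=0$. So $w=o(\rho^2)$ on $B_\rho(x_0)$, and Lemma \ref{barrier} shows that $w=0$ near $x_0$.

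\medskip
By \eqref{obst}, $\psi$ solves \eqref{GS} on $\{\psi<1\}$ with $\Gamma=0$ and $\cB=2-\lambda G$. On $\{\psi=1\}$ both $\bU$ and $\nabla\cB(\psi)$ vanish almost everywhere. Therefore
\[
\bU=-r\partial_zv\,\be_r+(2v-2+r\partial_rv)\,\be_z
\]
is a Lipschitz steady Euler flow on $\R^3$. It tends to $-2\be_z$ with the stated decay and vanishes on some ball. A rigid motion, a dilation and multiplication by a constant give $\bU_*$.
\end{proof}

\subsection{A chain of vortex rings}

\begin{proposition}\label{chain}
For every $\gamma>0$ there are Lipschitz steady Euler flows $(\bU^k,P^k)$ on $\R^3$, compactly supported in $\{r>1+|z|,\ |\bx|<2\}$ and bounded in $L^2\times L^1$, with the following property. They converge to some $(\bU,P)\in L^2\times L^1$, strongly outside every neighborhood of $\cC$, and
\[
(\bU^k-\bU)\otimes(\bU^k-\bU)\wstar\gamma(\bI-\be_\theta\otimes\be_\theta)\delta_\cC .
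\]
\end{proposition}

Compactly supported steady rings were discovered by Gavrilov \cite{Gav}; see also \cite{DEP,EF}. Rings with separated supports exert no force on one another, so we need rings in contact. We obtain them by minimizing over stream functions with disjoint positivity sets, as in segregation problems \cite{CTV}.

\begin{proof}
\emph{Step 1: a single thin ring.}
For $s>0$, $\sigma=\pm1$ and non-zero $v\ge0$ on $\R^2$ let
\[
E_{s,\sigma}(v)=s^{-1}\|\nabla v\|_2^2+\alpha s\|v\|_1+s^{-\sigma}\|v\|_2^{-2}.
\]
The inequality of arithmetic and geometric means with weights $\frac15,\frac25,\frac25$, together with (CL), shows that
\[
\min E_{s,\sigma}=E_*\,s^{(1-2\sigma)/5}
\]
with $E_*>0$ independent of $s$ and $\sigma$. The minimizers are the optimizers in (CL) for which the three terms are in the ratio $1:2:2$. This condition determines amplitude and radius. So there is a unique minimizer $\Phi_{s,\sigma}$ centered at the origin, and its radius is continuous in $s$ and proportional to $\alpha^{-2/5}$. Fix $\alpha$ so that $\Phi:=\Phi_{1,\pm1}$ has radius $1$. Fix $\delta\in(0,\frac14)$ so that $\Phi_{s,\sigma}$ has radius at most $2$ for $|s-1|\le\delta$. Rellich's theorem and uniqueness give the following fact.
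\begin{itemize}
\item[(C)] Let $v_n\ge0$ be supported in $|y|\le4$, with $\int y\,v_n^2=0$. If $s_n\to s$ and $E_{s_n,\sigma}(v_n)\to\min E_{s,\sigma}$, then $v_n\to\Phi_{s,\sigma}$ in $H^1$.
\end{itemize}
Here $s$ will be the distance of a ring from the axis. The case $\sigma=-1$ describes a ring with swirl, which tends to contract. The case $\sigma=1$ describes a ring without swirl, which tends to expand.

\medskip\noindent\emph{Step 2: the minimization problem.}
Let $k\ge2$ and let $\ell>0$ be small. For $0\le j\le k$ put $\ell_j=2^{-j}\ell$ and
\[
\sigma_0=-1,\quad\sigma_j=1\ \ (j\ge1),\qquad e_0=1,\quad e_j=\ell_j^{1/2}\ \ (0<j<k),\quad e_k=3 .
\]
Then $\sum e_j\le5$. Write $m_j(s)=\min E_{s,\sigma_j}$. Constants $C$, and the required smallness of $\ell$, will not depend on $j$ or $k$.

Call $(\psi_0,\dots,\psi_k)$ admissible if the $\psi_j\in H^1(\R^2)$ are non-zero, nonnegative functions of $(r,z)$, even in $z$, such that
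\begin{itemize}
\item $\psi_i\psi_j=0$ for $i\ne j$;
\item each $\psi_j$ vanishes outside some disc of radius $2\ell_j$;
\item the centroids $r_j=\int r\psi_j^2\,drdz\big/\int\psi_j^2\,drdz$ satisfy
\begin{equation}\label{order}
1+\delta\ge r_0\ge r_1\ge\dots\ge r_k\ge1-\delta .
\end{equation}
\end{itemize}
The rescaled functions $v_j(y)=e_j^{-1/2}\psi_j((r_j,0)+\ell_jy)$ are supported in $|y|\le4$ and satisfy $\int y\,v_j^2=0$. With $r=r_j+\ell_jy_1$ define
\[
\mathcal E_j(\psi_j)=e_j\Big[\int r^{-1}|\nabla v_j|^2dy+\alpha\int rv_j\,dy+Z_j^{-1}\Big],\qquad Z_j=\int r^{\sigma_j}v_j^2\,dy .
\]
This expression does not depend on the center used for rescaling, so we may keep that center fixed when taking variations. Moreover
\begin{equation}\label{freeze}
\mathcal E_j(\psi_j)=e_j(1+O(\ell_j))\,E_{r_j,\sigma_j}(v_j).
\end{equation}
By the \emph{model ring} at $s$ we mean the function $\psi_j$ with $r_j=s$ and $v_j=\Phi_{s,\sigma_j}$.

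The model rings at $1-10(\ell-\ell_j)$ form an admissible tuple with $\sum\mathcal E_j\le4E_*+C\ell^{1/2}$. A bound on $\sum\mathcal E_j$ bounds each $\psi_j$ above in $H^1$ and below in $L^2$. Hence $\sum\mathcal E_j$ has an admissible minimizer, which we now fix. By \eqref{freeze},
\[
r_0^{3/5}+3r_k^{-1/5}\le4+C\ell^{1/2}.
\]
We have $r_k\le r_0$, and $s^{3/5}+3s^{-1/5}\ge4$ with equality only at $s=1$. So all $r_j$ tend to $1$ as $\ell\to0$, uniformly in $j$ and $k$. In particular the two outer inequalities in \eqref{order} are strict.

\medskip\noindent\emph{Step 3: consequences of closeness to $\Phi$.}
Call $i$ \emph{good} if $\|v_i-\Phi\|_2\le\eta$. For a sufficiently small constant $\eta$ the following hold.
\begin{itemize}
\item[(a)] If $i$ and $i+1$ are good, then $r_i-r_{i+1}\ge1.4\,\ell_i$.
\item[(b)] If $i$ is good and both inequalities for $r_i$ in \eqref{order} are strict, then $v_i\le C$, $v_i=0$ for $|y|\ge1.1$, and
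\begin{equation}\label{sub}
\nabla\cdot(r^{-1}\nabla v_i)\ge\tfrac\alpha2r\one_{v_i>0}-Z_i^{-2}r^{\sigma_i}v_i\qquad\text{in }|y|<5 .
\end{equation}
\end{itemize}
Statement (a) holds because $\int\psi_i\psi_{i+1}=0$, whereas $\int\Phi(y)\Phi(2y_1+2s,2y_2)\,dy$ has a positive lower bound for $0\le s\le1.4$.

For (b), let $\xi\ge0$ be a test function, which by symmetry we may take even in $y_2$. Replacing $v_i$ by $(v_i-t\xi)_+$ preserves admissibility for small $t>0$. Since $|\nabla(v_i-t\xi)_+|\le|\nabla(v_i-t\xi)|$, minimality gives \eqref{sub} as $t\downarrow0$. The local maximum principle \cite[Theorem 8.17]{GT} then yields
\[
\sup_{B_{1/20}(y)}v_i\le C\|v_i\|_{L^2(B_{1/10}(y))},\qquad |y|\le4 .
\]
For $|y|\ge1.1$ the right side is at most $C\eta$, and the right side of \eqref{sub} is then at least $\frac\alpha4\one_{v_i>0}$ on $B_{1/20}(y)$. For small $\eta$, Lemma \ref{barrier} shows that $v_i=0$ near $y$.

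\medskip\noindent\emph{Step 4: all indices are good.}
Let $0\le j\le k$ and suppose that all $i<j$ are good. By (a) and (b), each $\psi_i$ with $i\le j-2$ is supported in $r\ge r_i-1.1\ell_i>r_j$. If $j\geq1$, then $\psi_{j-1}$ is supported in $r\ge r_{j-1}-4\ell_{j-1}\ge r_j-8\ell_j$.

Replace each $\psi_i$ with $i\ge j$ by the model ring at $r_i'=r_i-20\ell_j+10\ell_i$. Since $r_j'+2\ell_j=r_j-8\ell_j$ and $r_i'-r_{i+1}'\ge5\ell_i$, the new tuple is admissible for small $\ell$. By minimality and \eqref{freeze},
\[
\sum_{i\ge j}\mathcal E_i(\psi_i)\le\sum_{i\ge j}e_im_i(r_i)+C\ell_j .
\]
Each term on the left is at least $e_im_i(r_i)-Ce_i\ell_i$. Using this for $i>j$, and then $e_j\ge\ell_j^{1/2}$, we obtain
\begin{equation}\label{excess}
E_{r_j,\sigma_j}(v_j)\le m_j(r_j)+C\ell_j^{1/2}.
\end{equation}
By (C), $j$ is good provided that $\ell$ is smaller than a constant. We fix such an $\ell$. By induction every index is good, and (a), (b) and \eqref{excess} hold throughout.

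\medskip\noindent\emph{Step 5: the Euler flow.}
Let $\psi=\sum_j(-1)^j\psi_j$, and let $O_j$ be the open disc of radius $1.2\,\ell_j$ about $(r_j,0)$. It contains the support of $\psi_j$. By (a), $O_i$ and $O_j$ are disjoint if $|i-j|\ge2$. So on $O_j$ we have $(-1)^j\psi=\psi_j-\psi_{j-1}-\psi_{j+1}$, where $\psi_{-1}=\psi_{k+1}=0$.

For $0\le\xi\in C_c^\infty(O_j)$, even in $z$, replace $\psi_j$ on $O_j$ by $((-1)^j\psi+t\xi)_+$, and replace $\psi_{j\pm1}$ by $(\psi_{j\pm1}-t\xi)_+$. This is admissible for small $t>0$. The sum of the Dirichlet terms becomes $\int r^{-1}|\nabla(\psi+(-1)^jt\xi)|^2drdz$, and the other terms change by at most $C_jt\|\xi\|_1$. Here $C_j$ depends on $j$ but not on $k$. Therefore $(-1)^j\Delta^*\psi\le C_j$ in $O_j$.

A lower bound holds as well. In $O_j\cap O_{j\pm1}$ it follows from the same inequality for $j\pm1$. Near any other point of $O_j$ we have $(-1)^j\psi=\psi_j$, and it follows from \eqref{sub}. Thus
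\begin{equation}\label{Linf}
|\psi|+|\Delta^*\psi|\le C_j\qquad\text{in }O_j ,
\end{equation}
and $\psi\in W^{2,q}$ for all $q<\infty$. Variations of either sign are admissible in the open set $\{\psi_j>0\}$, and $\Delta^*\psi=0$ almost everywhere on $\{\psi=0\}$. Hence
\begin{equation}\label{EL}
\Delta^*\psi=\sum_j(-1)^j\big(\alpha_jr^2-\beta_jr^{1+\sigma_j}\psi_j\big)\one_{\psi_j>0},\qquad
\alpha_j=\frac{\alpha e_j^{1/2}}{2\ell_j^2},\quad\beta_j=\frac1{\ell_j^2Z_j^2}.
\end{equation}
Near any point at most two consecutive indices occur. The right side of \eqref{EL} is then a function of $r$ and $\psi$ that is locally Lipschitz except for an upward jump at $\psi=0$. Since $\Delta^*(r^{1/2}f)=r^{1/2}(\partial_r^2+\partial_z^2-\frac34r^{-2})f$, theorem (S) applies to $r^{-1/2}\psi$ and shows that $\psi\in C^{1,1}$.

Define $(\bU^k,P^k)$ by \eqref{axi} with the Lipschitz functions
\[
\Gamma=\beta_0^{1/2}\psi_0,\qquad\cB=\alpha_0\psi_0+\sum_{j\ge1}\big(\alpha_j\psi_j-\tfrac12\beta_j\psi_j^2\big).
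\]
On each set $\{\psi_j>0\}$ these are functions of $\psi$, and \eqref{EL} is \eqref{GS}. On $\{\psi=0\}$ both $\bU^k$ and $\nabla\cB$ vanish almost everywhere. So $(\bU^k,P^k)$ is a compactly supported Lipschitz steady Euler flow.

\medskip\noindent\emph{Step 6: the limit $k\to\infty$.}
Let $\bU_j^k$ and $P_j^k$ be the restrictions to $\{\psi_j>0\}$, extended by zero. By \eqref{excess},
\[
\|\bU_j^k\|_{L^2(\R^3)}^2+\|P_j^k\|_{L^1(\R^3)}\le Ce_j .
\]
By \eqref{Linf} and interior $W^{2,q}$ estimates, there is a subsequence along which $\psi_j$ converges in $H^1$ for every fixed $j$. Since $\sum_j\ell_j^{1/2}<\infty$, the sums $\sum_{j<k}\bU_j^k$ and $\sum_{j<k}P_j^k$ converge in $L^2$ and $L^1$ respectively. Call the limits $\bU$ and $P$.

We may also assume that $r_k\to r_*$. The support of the last ring shrinks to the circle $\{r=r_*,\ z=0\}$. By \eqref{excess} and (C), $v_k\to\Phi_{r_*,1}$ in $H^1$. This profile is radial and the ring has no swirl. Hence $\bU_k^k\otimes\bU_k^k$ converges to a positive multiple of $\be_r\otimes\be_r+\be_z\otimes\be_z$ times arc length on that circle.

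Finally, (a) gives $r_j\ge r_k+2.8(\ell_j-\ell_k)$. By (b), on the support of $\psi_j$ we have
\[
r-|z|\ge r_j-1.6\,\ell_j>r_k-3\ell_k=:\lambda_k ,
\]
and $\lambda_k\to r_*$. The flows $(\bU^k,P^k)(\lambda_k\bx)$ therefore have the required support and concentrate on $\cC$. Multiplying the velocity by a constant, and the pressure by its square, gives the prescribed $\gamma$.
\end{proof}

\subsection{The Navier-Stokes solutions}

The ball $B$ lies in $\{r+z\le1\}\cap\{|\bx|<3\}$. So $\ba^k=\bU_*+\bU^k$ vanishes near $B$. Its two summands have disjoint supports, so it is a steady Euler flow, and it is a background. Given $\nu$, take as initial velocity a mollification of $\ba^k$ that still vanishes near $B$ and lies within $\nu^{1/2}$ of $\ba^k$ in $L^2$. Then \eqref{data} holds with $M$ independent of $k$ and $\nu\le1$.

Let $\bu^\nu$ be any Leray-Hopf solution with this initial velocity, and $\bw=\bu^\nu-\ba^k$. Since $\ba^k\cdot\nabla\ba^k$ is a gradient in $L^2$, the last integral in \eqref{EI} equals $\int\!\!\int(\bw\cdot\nabla\ba^k)\cdot\bw$. Gronwall's inequality gives
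\[
\sup_{t\le T}\|\bw(t)\|_2^2+\nu\int_0^T\|\nabla\bu^\nu\|_2^2\,dt\le C_k\nu ,
\]
and by interpolation $\|\bw\|_{L^3(\Omega\times(0,T))}\le C_k\nu^{1/4}$. Choose $\nu=\nu_k\to0$ so fast that the total dissipation, $\|\bw\|_{L^3}$ and $(1+\|\ba^k\|_\infty)\|\bw\|_{L^\infty L^2}$ all tend to zero. Proposition \ref{chain} then gives the assertions on the velocity in (i), with $\bu_\omega=\bU_*+\bU-\bu_\phi$, and the formula for $\bR_t$ in (iii). Theorem \ref{thm2} gives $\btau_w^\nu\to0$.

For the pressure, put $\bT_*=\bU_*\otimes\bU_*-\bu_\phi\otimes\bu_\phi$ and write
\begin{equation}\label{split}
\bT^\nu=\bT_*+\bU^k\otimes\bU^k+(\bw\otimes\bw+\bw\otimes\ba^k+\ba^k\otimes\bw).
\end{equation}
Since $(\bU^k,P^k)$ is a steady flow with compact support in $\Omega$, we have $\cP[\bU^k\otimes\bU^k]=P^k$. By \eqref{pest} and \eqref{ell},
\[
p_\omega^\nu-\cP[\bT_*]-P^k\to0\qquad\text{in }L^{3/2}(K\times I)
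\]
for every compact $K\subset\bar\Omega$. This completes (i), with $\bar p=\cP[\bT_*]+P$.

For the drag, note that any steady Euler flow $(\ba,P_a)$ satisfies
\[
\ba\otimes\ba:\nabla\bu_\phi=\nabla\cdot\big((\ba\cdot\bu_\phi)\ba+P_a\bu_\phi\big).
\]
For $\ba=\ba^k$ and for $\ba=\bu_\phi$, the field on the right is tangent to $\partial B$ and equals a constant plus $O(|\bx|^{-3})$. So the integral over $\Omega$ vanishes in both cases. Only the bracket in \eqref{split} therefore contributes to the volume integral in \eqref{force} with $\be=\bV$. It follows that $D^\nu\to0$ in $L^{3/2}(I)$, which completes (ii).

The first equality in (iii) is now \eqref{JA} with $D=0$ and $\btau_w=0$. On the sphere $\bu_\phi=\frac32(\bV-(\bV\cdot\bn)\bn)$, and on $\cC$ we have $\bn=(\be_r+\be_z)/\sqrt2$. Thus $\bu_\phi\cdot\be_r=-\frac34V$ on $\cC$, and there
\[
\nabla\bu_\phi:(\bI-\be_\theta\otimes\be_\theta)=-r^{-1}\,\bu_\phi\cdot\be_r=\tfrac34V .
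\]
Integration against $\gamma\delta_\cC$ gives $\frac{3\pi}2\gamma V$. \qed

\begin{thebibliography}{99}

\bibitem{BTW} C. Bardos, E. S. Titi, E. Wiedemann, Onsager's conjecture with physical boundaries and an application to the vanishing viscosity limit, \emph{Commun. Math. Phys.} 370 (2019), 291--310.

\bibitem{BLL} T. Barker, M. C. Lopes Filho, H. J. Nussenzveig Lopes, Absence of local anomalous dissipation and local energy balance in 2D incompressible flows away from the boundary, arXiv:2606.04218.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{CL} E. A. Carlen, M. Loss, Sharp constant in Nash's inequality, \emph{Int. Math. Res. Not.} (1993), 213--215.

\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, \emph{Indiana Univ. Math. J.} 54 (2005), 779--815.

\bibitem{DM} R. J. DiPerna, A. J. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, \emph{Commun. Math. Phys.} 108 (1987), 667--689.

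\bibitem{DC} C. R. Doering, P. Constantin, Energy dissipation in shear driven turbulence, \emph{Phys. Rev. Lett.} 69 (1992), 1648--1651.

\bibitem{DEP} M. Dom\'inguez-V\'azquez, A. Enciso, D. Peralta-Salas, Piecewise smooth stationary Euler flows with compact support via overdetermined boundary problems, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 1327--1347.

\bibitem{DN} T. D. Drivas, H. Q. Nguyen, Onsager's conjecture and anomalous dissipation on domains with boundary, \emph{SIAM J. Math. Anal.} 50 (2018), 4785--4811.

\bibitem{EF} A. Enciso, A. J. Fern\'andez, A new approach to compactly supported stationary Euler flows, arXiv:2610.37251.

\bibitem{E21} G. L. Eyink, Josephson-Anderson relation and the classical D'Alembert paradox, \emph{Phys. Rev. X} 11 (2021), 031054.

\bibitem{FB} L. E. Fraenkel, M. S. Berger, A global theory of steady vortex rings in an ideal fluid, \emph{Acta Math.} 132 (1974), 13--51.

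\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Gav} A. V. Gavrilov, A steady Euler flow with compact support, \emph{Geom. Funct. Anal.} 29 (2019), 190--197.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Howe} M. S. Howe, On the force and moment on a body in an incompressible fluid, with application to rigid bodies and bubbles at high and low Reynolds numbers, \emph{Quart. J. Mech. Appl. Math.} 48 (1995), 401--426.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.

\bibitem{KS} H. Koch, V. A. Solonnikov, $L_q$-estimates of the first-order derivatives of solutions to the nonstationary Stokes problem, in \emph{Nonlinear Problems in Mathematical Physics and Related Topics I}, Kluwer/Plenum, 2002, 203--218.

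\bibitem{MS} D. Meyer, C. Seis, Steady ring-shaped vortex sheets, arXiv:2409.08220.

\bibitem{Ni} W.-M. Ni, On the existence of global vortex rings, \emph{J. Anal. Math.} 37 (1980), 208--247.

\bibitem{QE} H. Quan, G. L. Eyink, Onsager theory of turbulence, the Josephson-Anderson relation, and the D'Alembert paradox, arXiv:2206.05326. Statements and theorem numbers refer to the arXiv text.

\bibitem{QEmom} H. Quan, G. L. Eyink, Inertial momentum dissipation for viscosity solutions of Euler equations: external flow around a smooth body, arXiv:2206.05325.

\bibitem{QEws} H. Quan, G. L. Eyink, Weak-strong uniqueness and the d'Alembert paradox, arXiv:2502.00993.

\bibitem{Sh} H. Shahgholian, $C^{1,1}$ regularity in semilinear elliptic problems, \emph{Comm. Pure Appl. Math.} 56 (2003), 278--281.

\bibitem{VY1} A. F. Vasseur, J. Yang, Boundary vorticity estimates for Navier-Stokes and application to the inviscid limit, arXiv:2110.02426.

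\bibitem{VY2} A. F. Vasseur, J. Yang, Layer separation of the 3D incompressible Navier-Stokes equation in a bounded domain, arXiv:2303.05236.

\end{thebibliography}

\end{document}
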